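# Reachability is Decidable for Finitary PCF with Effect Handlers Exactly When Finite Models Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability is decidable for finitary PCF but undecidable once effect handlers are added. Several type systems have been proposed to restore decidability, notably systems with answer-type modification (ATM). We give a condition that is both necessary and sufficient. Take any type system for effect handlers that contains finitary PCF with exceptions, needs only finitely many types in each run, and makes recursion-free programs terminate. We prove that its reachability problem is decidable if and only if every negative instance has a finite countermodel. Otherwise the halting problem reduces to it. Hence one algorithm, which never looks at types, decides reachability for every such system for which any algorithm does. The proof rests on a maximality theorem for finitary PCF: its extension by any data type with total operations either is finite-state up to observation or simulates Minsky machines. As applications, we obtain a decidable class with unboundedly nested multi-shot handlers, and we show that it is undecidable whether a finite set of handlers has decidable reachability.

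## 1 Introduction

Verifiers for higher-order programs commonly abstract data to finite domains and pass the result to a model checker. This works because reachability is decidable for finitary PCF, the simply-typed λ-calculus with recursion and finite base types [10, 16, 21]. Small additions to the language tend to destroy decidability [11].

Effect handlers are a prominent case. Dal Lago and Ghyselen [4] proved that they make reachability undecidable. Decidability results have since been given for systems with ATM [20], ATM with subtyping [5], answer-type polymorphism [19], and behavioral types [2].

These works raise the question of what separates the decidable systems from the others. One proposed answer, a bound on the number of active handlers [20], was refuted by Endo and Terauchi [5]. Catozi, Dal Lago and Sekiyama [2] point instead to finite models, showing that a finiteness property holds for one decidable system and fails for one undecidable system. This leaves open whether a system without finite models could be decidable for some other reason.

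We show that it cannot, for a broad class of type systems that we call *admissible*. The class includes the standard effect system restricted to an arbitrary set of handlers. It also includes the ATM system of [5] with exceptions and with base-type operation arguments and results.

The main difficulty is that an infinite supply of distinguishable values does not directly provide a counter. There need be no successor, predecessor or equality test, and inequivalence is only semidecidable. We let a higher-order program compute better and better finite approximations of observational equivalence, and use sets of the resulting classes as counters. Our contributions are these.

- Finitary PCF over a data type with total operations has decidable reachability exactly when the data type has finitely many observational classes (Theorem 3).
- An admissible type system has decidable reachability exactly when it has finite countermodels. A single algorithm covers all decidable cases (Theorem 2).
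- For handlers between base types, decidability is a Myhill–Nerode property of finite effect trees (Theorem 4). This gives a decidable class that contains ATM-untypable programs.
- No decidable criterion recognizes the finite sets of handlers that have decidable reachability (Theorem 5).

Section 2 fixes the language, and Section 3 proves these results. Sections 4 and 5 discuss earlier work and the scope of the theorems. Two proofs by standard methods are in the appendices.

## 2 Preliminaries

A base type b is a finite set of constants u. The base types include unit = {()} and bool = {true, false}. Values, computations, frames and handlers are as follows.

```
v, w ::= x | u | λx.c | rec f.λx.c
c    ::= return v | op(v; w) | v w | case v of {u ⇒ c_u} | raise e | F[c]
F    ::= let x = [ ] in c | with h handle [ ] | try_e [ ]
h    ::= { return x = c,  op_1 x k = c_1, …, op_n x k = c_n }
```

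This is essentially the language of [5], extended with exceptions e that carry no value. As in [17], an operation call carries its continuation w. The usual call op v abbreviates op(v; λy.return y). We use the customary abbreviations for conditionals, sequencing, currying and mutual recursion. Reduction is deterministic:

```
(λx.c) v        → c[v/x]
(rec f.λx.c) v  → c[(rec f.λx.c)/f, v/x]
case u of {…}   → c_u
F[c]            → F[c′]                    if c → c′
F[return v]     → c[v/x]                   if F is let x = [ ] in c, or F has
                                              the clause return x = c
F[return v]     → return v                 if F is a try frame
F[op(v; w)]     → op(v; λy.F[w y])         if F is a let frame
F[op(v; w)]     → c[v/x, (λy.F[w y])/k]    if F has the clause op x k = c
F[raise e]      → return false             if F is try_e [ ]
F[raise e]      → raise e                  otherwise
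```

A *program* is a closed computation. Write P⇓ if P →* return true.

Every type system T that we consider has value types τ and computation types ρ. The value types include the base types and all τ → ρ. For each τ there is a *pure* computation type τ/□. The *core rules* are weakening, renaming of variables, the usual rules for variables, constants, λ, rec, application and case, and the following.

- If v : τ, then return v : τ/□.
- If c₁ : τ/□ and x:τ ⊢ c₂ : ρ, then let x = c₁ in c₂ : ρ.
- raise e : ρ for every ρ.
- If c : bool/□, then try_e [c] : bool/□.

**Definition 1 (Reachability).** A *T-program* is a program of type bool/□ in T. *Reachability is decidable for T* if some algorithm, given any T-program P, decides whether P⇓.

Our main example is the standard effect system, in the style of [1, 4, 9]. Its computation types are τ!Δ, where Δ is a finite set of operations, and τ/□ means τ!∅. Each operation has an argument type A_op, a result type B_op and a rank in ℕ. The types A_op and B_op mention only operations of smaller rank. The following rules are added to the core.

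- If v : τ, then return v : τ!Δ.
- If op ∈ Δ, v : A_op and w : B_op → τ!Δ, then op(v; w) : τ!Δ.
- If c₁ : τ₁!Δ₁, x:τ₁ ⊢ c₂ : τ₂!Δ₂ and Δ₁ ⊆ Δ₂, then let x = c₁ in c₂ : τ₂!Δ₂.
- h : τ!Δ ⇒ ρ if the return clause has type ρ under x:τ, and each op ∈ Δ has a clause of type ρ under x:A_op, k:B_op → ρ.
- If h : ρ ⇒ ρ′ and c : ρ, then with h handle c : ρ′.

A *library* 𝓗 is any set of derivable judgments Γ ⊢ h : ρ ⇒ ρ′ with h recursion-free, closed under taking nested handlers. The system **λ(𝓗)** allows the last rule only for judgments in 𝓗, up to weakening and renaming. Handlers can still receive recursive functions through their free variables. Libraries can express restrictions such as "tail-resumptive", "one-shot" or "only these three handlers".

We use the undecidability of halting for two-register Minsky machines started with empty registers [15], and the following result.

**Theorem 1 ([10, 16, 21]).** Reachability is decidable for finitary PCF, that is, for simply-typed programs without operations, handlers or exceptions.

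## 3 Main Results

We first turn a program P into a finite first-order rewriting system, so that we can speak of its finite models. The construction does not use types.

*Removing recursion.* Fix an exception e₀ that does not occur in P, and a fresh variable Y_i for the i-th occurrence of rec. Put

  U(Y, G) = λx. let g = Y G in g x,
  Z_i = λG. raise e₀,
  S_i = λG. G U(Y_i, G).

Obtain P° from P by replacing the i-th occurrence rec f.λx.c with U(Y_i, λf.return λx.c), innermost first. Let Y_i⁰ = Z_i and Y_iⁿ⁺¹ = S_i[Y_iⁿ/Y_i]. The recursion-free program Pₙ is P° with each Y_i replaced by Y_iⁿ. Appendix A proves the following.

**Lemma 1 (Unwinding).** P⇓ if and only if Pₙ⇓ for some n.

*Passing to first-order terms.* This step is defunctionalization [18]. A *site* ℓ is an occurrence of an abstraction, a case expression or a frame in P°, Z_i or S_i. Let z̄ list its free variables; for a case expression, those of its branches. We use the following symbols, each with a *reading* in the source language.

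| Symbol | Kind | Reading |
|---|---|---|
| u | value | u |
| lam_ℓ(z̄) | value | the abstraction at ℓ |
| cont_ℓ(w, z̄) | value | λy.F[w y], for the frame F at ℓ |
| ret(v), op(v, w), app(v, w), raise_e | computation | return v, op(v; w), v w, raise e |
| case_ℓ(v, z̄) | computation | the case expression at ℓ, applied to v |
| fr_ℓ(t, z̄) | computation | F[t], for the frame F at ℓ |

We include true, false and the finitely many constants, operations and exceptions that occur. All arguments are values, except the first argument of fr_ℓ. A ground term t has a closed reading |t|. Each subterm a of P°, Z_i or S_i has an evident first-order representation ⌈a⌉. The rules of the system R_P are:

```
app(lam_ℓ(z̄), x)     → ⌈c⌉                   ℓ is λx.c
app(cont_ℓ(w,z̄), y)  → fr_ℓ(app(w,y), z̄)
case_ℓ(u, z̄)         → ⌈c_u⌉
fr_ℓ(ret(x), z̄)      → ⌈c⌉                   ℓ has body or return clause c
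fr_ℓ(ret(x), z̄)      → ret(x)                ℓ is a try frame
fr_ℓ(op(x,w), z̄)     → op(x, cont_ℓ(w,z̄))    ℓ is a let frame
fr_ℓ(op(x,w), z̄)     → ⌈c⌉[cont_ℓ(w,z̄)/k]    ℓ has the clause op x k = c
fr_ℓ(raise_e, z̄)     → ret(false)            ℓ is try_e [ ]
fr_ℓ(raise_e, z̄)     → raise_e               otherwise
```

A computation term can occur only at the root or beneath a stack of fr symbols, so it is always in evaluation position. Comparison with Section 2 shows that t and |t| reduce in lockstep.

Let y_i⁰ = ⌈Z_i⌉ and y_iⁿ⁺¹ = ⌈S_i⌉[y_iⁿ/Y_i]. Let tₙ be ⌈P°⌉ with each Y_i replaced by y_iⁿ. Then |tₙ| = Pₙ.

**Definition 2.** A *finite countermodel* of P consists of two finite posets, one for each kind, and a monotone interpretation of every symbol, such that

1. l ≤ r for every rule l → r of R_P, under every valuation;
2. tₙ ≰ ret(true) for every n.

Rewriting can only increase the value of a term. So by Lemma 1, a countermodel proves that P⇓ fails. Being a countermodel is decidable, because the values of the y_iⁿ arise by iterating a function on a finite set. Hence the following **algorithm 𝒰** is correct whenever it halts:

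> Run P and, in parallel, search for a finite countermodel of P. Answer yes if P returns true, and no if a countermodel is found.

We now say which type systems we consider. A *declaration* f : s₁ × … × sₙ → s assigns types of the right kinds to the arguments and result of a symbol of R_P. Given a set of declarations, a ground term f(t₁, …, tₙ) *has sort* s if some declaration f : s₁ × … × sₙ → s has each t_j of sort s_j. A term may have several sorts.

**Definition 3.** A *sorting* of P in T is a finite set of declarations such that:

- **(S1)** For each declaration, the reading of f has type s in T. Here a value argument is a variable of type s_j, and a computation argument is x () for a variable x : unit → s_j.
- **(S2)** For each ground instance of a rule, every sort of the left side is a sort of the right side.
- **(S3)** Every tₙ has sort bool/□.

Thus a sorting expresses subject reduction with finitely many types.

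**Definition 4.** A type system T is *admissible* if:

- **(A1)** it is closed under the core rules;
- **(A2)** every recursion-free T-program reduces to return true, return false or some raise e;
- **(A3)** every T-program has a sorting in T.

**Proposition 1.** The system λ(𝓗) is admissible for every library 𝓗. So is the ATM system of [5], extended with exceptions, over any finite signature whose operations have base argument and result types.

Appendix B gives the proof. Our main result is the following.

**Theorem 2 (Characterization).** For an admissible type system T, the following are equivalent.

1. Reachability is decidable for T.
2. The halting problem does not many-one reduce to reachability for T.
3. Every T-program that does not return true has a finite countermodel.
4. Algorithm 𝒰 halts on every T-program.

**Corollary 1.** Reachability is decidable for λ(𝓗) if and only if it is decidable for λ(𝓗₀) for every finite library 𝓗₀ ⊆ 𝓗.

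*Proof.* Each program uses a finite library, and 𝒰 does not depend on the library. ∎

Section 3.1 proves the maximality theorem, and Section 3.2 derives Theorem 2 from it. Sections 3.3 and 3.4 give applications.

### 3.1 Every Data Type is Finite-State or Simulates Minsky Machines

A *data type* D is a many-sorted algebra with finitely many sorts and finitely many total operations, in which every element is denoted by a ground term. One sort is bool, with carrier and constants true and false.

For elements of the same sort, write d ≡ d′ if C[d] = C[d′] for every one-hole ground context C of result sort bool. This is a congruence, and it is equality on bool. The *index* of D is the number of its classes.

Let PCF(D) be the call-by-value simply-typed λ-calculus with recursion and conditionals, with the sorts of D as base types and its operations as primitives. As usual, base types have order 0, and σ → σ′ has order max(order(σ) + 1, order(σ′)).

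**Theorem 3 (Maximality).** If D has finite index, reachability for PCF(D) is decidable. Otherwise the halting problem many-one reduces to it, already for programs of order 3.

*Proof.* If the index is finite, replace D by D/≡. Programs over the two algebras run in lockstep and take the same branches, so Theorem 1 applies.

Now suppose that some sort s₀ has infinitely many classes.

*Approximating ≡.* Let E_N be the set of elements denoted by terms of height at most N, with E₀ = ∅. Define equivalences ∼_N on all elements of each sort. The relation ∼₀ is equality on bool and the total relation on the other sorts. Put d ∼_{N+1} d′ if d ∼_N d′ and

  f(ā, d) ∼_N f(ā, d′)

for every operation f, every argument position of the sort of d, and all choices ā from E_N of the other arguments.

Suppose a context whose hole is at depth j distinguishes d from d′, and its side terms denote elements of E_K. Induction on j, removing the innermost operation, gives d ≁_{K+j} d′. So any finite family of inequivalent elements eventually lies in E_N and is pairwise separated by ∼_N. Let m(N) be the number of ∼_N-classes of sort s₀ that meet E_N. Then m(N) tends to infinity.

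*Computing the approximations.* For each sort s we define closures

  ex_s^N : (s → bool) → bool  and  eq_s^N : s → s → bool.

Boolean connectives are evaluated from left to right and short-circuit. Put ex_s⁰ = λp.false and

  ex_s^{N+1} = λp. ⋁_{f : s₁×…×sₙ→s} ex_{s₁}^N (λx₁. … ex_{sₙ}^N (λxₙ. p (f(x₁, …, xₙ)))).

By induction, ex_s^N p applies p along a finite list of all elements of E_N of sort s, possibly with repetitions. It returns true as soon as p does, and false if the list is exhausted.

The closure eq_s^N decides ∼_N. It is obtained by transcribing the definition of ∼_N, expressing "for all ā from E_N" through ex^N and negation. The closures of level N + 1 are fixed expressions in those of level N.

*Counters.* Fix N, and write ex and eq for the closures of sort s₀. Say that X : s₀ → bool *represents* n if it is total and decides membership in a union of exactly n classes of ∼_N, each of which meets E_N. In particular, λy.false represents 0.

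Given a Minsky machine, define mutually recursive functions run_q, one for each state q. The definitions for register 0 are below, and those for register 1 are symmetric.

```
q: halt
   run_q X₀ X₁ = true

q: increment r₀ and go to q′
   run_q X₀ X₁ = ex (λd. ¬(X₀ d) ∧ run_q′ (λy. X₀ y ∨ eq y d) X₁)

q: if r₀ = 0 go to q′, else decrement r₀ and go to q″
   run_q X₀ X₁ = if ex X₀
                 then ex (λd. X₀ d ∧ run_q″ (λy. X₀ y ∧ ¬(eq y d)) X₁)
                 else run_q′ X₀ X₁
```

Let X₀ and X₁ represent the current registers. Every recursive call is then made on a representation of the next configuration, whichever d was chosen. At least one such call is made, unless the machine halts or increments a register that holds m(N). In the latter case the result is false.

Induction on the number of steps to either event gives the following behavior.

- The call returns true if the machine halts with its registers never exceeding m(N).
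- It returns false if a register exceeds m(N).
- If neither happens, the first recursive calls form an infinite chain, and the call diverges.

*The main loop.* A recursive function takes the closures of level N and calls run on the initial configuration. If the result is true, it returns true. Otherwise it calls itself on the closures of level N + 1. We start it at level 0.

If the machine halts, every round terminates, and a round with m(N) large enough returns true. If the machine does not halt, no round returns true. The program has order 3 and is computable from the machine. ∎

**Example 1.** Let L be any language. Add to finitary PCF a type of strings with only the empty string, the operations that prepend a letter, and a test for membership in L. By Theorem 3 and the Myhill–Nerode theorem, reachability is decidable exactly when L is regular. In particular, zero, successor and the test "is a power of two" already give undecidability.

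Totality cannot be dropped. Take the natural numbers with zero, successor, a predecessor that diverges at zero, and no tests. Termination distinguishes all numbers, but reachability is decidable. Indeed, erase the numbers and apply Theorem 1. If the erased program returns true, the original can be simulated along that finite run. This is why the core rules include try: it makes the failure of a finite approximation observable.

### 3.2 Finite Countermodels and the Proof of Theorem 2

Let T be admissible, and let P be a T-program with a sorting. Define a data type D(P) as follows.

- Besides bool, it has a sort ⟨s⟩ for each type s in the sorting. The elements of ⟨s⟩ are the ground terms that have sort s.
- Each declaration gives an operation, which builds the corresponding term.
- There is a test obs : ⟨bool/□⟩ → bool, with obs(t) = true exactly when |t|⇓.

**Lemma 2.** If D(P) has infinite index, the halting problem many-one reduces to reachability for T.

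*Proof.* By Theorem 3, it suffices to translate PCF(D(P)) effectively into T. Translate ⟨τ⟩ as τ, ⟨ρ⟩ as unit → ρ, and function types as pure function types. The core rules type all the PCF constructs. It remains to implement the primitives.

Implement a declaration by a curried function that returns the reading in (S1), wrapped in a thunk λ_.(…) if the reading is a computation. This function is typable by (S1) and the core rules. A value term t is then represented by |t|. A computation term t is represented by a thunk θ_t, and induction on the stack of frames in t gives θ_t () →* |t|.

Suppose t has sort bool/□. The program that builds θ_t with these functions and then forces it is a recursion-free T-program, and it reduces to |t|. By (A2), |t| reduces to return true, return false or raise e. In the last case, e is one of the exceptions e₀, …, e_k of R_P. Therefore

  λx. try_{e₀} [ … try_{e_k} [x ()] … ]

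computes obs.

Each primitive is thus simulated correctly in finitely many steps, and the other constructs are unchanged. So the translation preserves and reflects reachability. ∎

**Lemma 3.** If D(P) has finite index and P does not return true, then P has a finite countermodel.

*Proof.* Write [t]_s for the ≡-class of t in ⟨s⟩. For each ground term t put

  α(t) = { (s, [t]_s) : t has sort s }.

The two posets consist of the sets α(t) for terms of each kind, ordered by inclusion. They are finite.

Suppose α(t_j) ⊆ α(t′_j) for all j, and f(t̄) has sort s through a declaration f : s₁ × … × sₙ → s. Then each t′_j has sort s_j and is equivalent to t_j there. So f(t̄′) has sort s and is equivalent to f(t̄). Hence α(f(t̄)) ⊆ α(f(t̄′)). Interpreting f by α(t̄) ↦ α(f(t̄)) is therefore well defined and monotone, and each ground term t denotes α(t).

Every valuation comes from a ground substitution, so condition 1 concerns ground instances l → r of the rules. Let l have sort s. By (S2), so does r. The type s is a computation type, and the only operations with a computation argument are the fr_ℓ and obs. So every Boolean context for ⟨s⟩ is obs(C[ ]) for a stack C of frames. Since |C[l]| → |C[r]| and reduction is deterministic, obs(C[l]) = obs(C[r]). Thus [l]_s = [r]_s, and α(l) ⊆ α(r).

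For condition 2, suppose α(tₙ) ⊆ α(ret(true)). By (S3), tₙ ≡ ret(true) in ⟨bool/□⟩. Then Pₙ⇓, and Lemma 1 gives P⇓, a contradiction. ∎

*Proof of Theorem 2.* Clearly 1 implies 2. Assume 2, and let P be a T-program. It has a sorting by (A3), and D(P) has finite index by Lemma 2. Lemma 3 now gives 3. By the definition of 𝒰, 3 implies 4. Finally, 4 implies 1 because 𝒰 is correct whenever it halts. ∎

### 3.3 A Criterion on Effect Trees and a New Decidable Class

Call a library *ground* if all operations have base argument and result types, and its judgments have the form ⊢ h : b!Δ ⇒ b′!Δ′. For such libraries, the criterion can be stated without mentioning higher-order programs.

Recursion-free terms then have the usual set-theoretic semantics. A function type denotes the set of all functions. The type τ!Δ denotes the set of finite *effect trees*. An inner node is a call op(u) with op ∈ Δ, and has one child for each possible result. A leaf is raise e, or return d with d ∈ ⟦τ⟧.

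A let denotes grafting t ≫= κ, which replaces each leaf return d by κ(d). A handler denotes a fold that maps each raise leaf to itself. Reduction preserves denotations. So by (A2), a recursion-free program of type bool!∅ returns true exactly when it denotes return true.

Choose finitely many handlers of 𝓗. Choose also finitely many base types, operations and exceptions, including bool and all those that the chosen handlers mention. Each such choice gives a *tree data type* of 𝓗. Its sorts are bool and the types b!Δ, whose elements are trees. Its operations are:

- the tree constructors;
- grafting b!Δ × (b′!Δ′)^b → b′!Δ′, for Δ ⊆ Δ′;
- the chosen handlers, and each try_e on bool!∅;
- the test "t = return true" on bool!∅.

**Theorem 4.** For a ground library 𝓗, reachability is decidable for λ(𝓗) if and only if every tree data type of 𝓗 has finite index.

*Proof.* PCF over a tree data type translates into λ(𝓗) as in Lemma 2. A tree is represented by a recursion-free thunk that denotes it, and the test is implemented by nested try frames. So infinite index gives undecidability, by Theorem 3.

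For the converse, let P be a λ(𝓗)-program with the sorting from Appendix B. Choose a tree data type that covers everything in the typing derivation used there. Define a partial equivalence ≈ on the denotation of each type.

- On base types, ≈ is equality.
- Functions are related if they map related arguments to related results.
- On τ!Δ, put t ≈ t′ if t ≫= κ ≡ t′ ≫= κ′ for every sort b!Δ′ with Δ′ ⊇ Δ and all κ, κ′ : ⟦τ⟧ → ⟦b!Δ′⟧ that map ≈-related arguments to ≡-related trees.

By induction on types, each ≈ has finitely many classes. For the last clause, there are finitely many sorts b!Δ′ and finitely many classes of functions κ. The class of t is determined by the map it induces from these classes to ≡-classes.

On b!Δ, the relation ≈ coincides with ≡. For one inclusion take κ = κ′ = return. For the other, use that grafting is an operation of the data type.

Induction on typing now shows that every recursion-free term over the chosen handlers maps related environments to related denotations. The case of let uses associativity of grafting. The case of op uses that grafting commutes with the node constructor, which respects ≡. Handlers and try frames act on sorts, where ≈ is ≡, and they respect ≡. The other cases are immediate.

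In particular, all declarations of the sorting respect ≈. So elements of D(P) with related denotations are equivalent, and D(P) has finite index. By Lemma 3, algorithm 𝒰 decides P. ∎

**Example 2.** Take one operation a, with argument and result type unit. Let 𝓗₁ consist of the following closed, recursion-free handlers.

- (i) The handlers of type unit!{a} ⇒ unit!{a} whose return clause calls a exactly r times, and whose operation clause is a sequence of p calls k () and q calls a (). The numbers p, q, r and the order of the calls are arbitrary.
- (ii) All handlers of type b!{a} ⇒ b′!∅ that have no handler nested in them.

We show that reachability is decidable for λ(𝓗₁). Fix a tree data type. Its trees have the form aⁿ·o with o a leaf. Let K bound the number of possible leaves in each sort, and put M = lcm(1, …, K). Relate aᵐ·o and aⁿ·o if m = n, or if m, n ≥ K and m = n modulo M. For related exponents, any function g on a set of at most K elements satisfies gᵐ = gⁿ.

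Handlers of kind (ii) iterate such a function, so they respect the relation. Constructors and grafting respect it too.

A handler of kind (i) maps aⁿ·return () to a^{f(n)}·return (), where f(0) = r and f(n+1) = p·f(n) + q. Every prime power dividing M is at most K. Iterating x ↦ px + q modulo each of them shows that related exponents m, n give f(m) = f(n) modulo M. Moreover, f is either constant on n ≥ 1 or satisfies f(n) ≥ n. So the images are related. On aⁿ·raise e, the result is constant for n ≥ 1 if p = 0. Otherwise it is a^{jn}·raise e, where j counts the calls of a before the first call of k.

The relation is therefore a congruence with finitely many classes, and it is equality on the sorts b!∅. Theorem 4 applies.

For p = 2, q = 0 and r = 1, the handler turns n calls into 2ⁿ calls, and a recursive function may nest it to any depth. The case p = q = 0, r = 1 gives the term shown to be ATM-untypable in [5, Section 3.2].

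### 3.4 No Decidable Criterion Captures Decidability

One might hope to replace the finiteness condition by a syntactic test on handlers. No such test is exact.

Consider a Mealy automaton with states Q and alphabet Δ. On letter a, a state q outputs q(a) and moves to q|_a. Each state defines a length-preserving map on Δ*. We assume that the automaton is minimized, and identify states with these maps. Let G be the monoid they generate under composition. For g ∈ G and a word w, the equation g(wx) = g(w) g|_w(x) defines an element g|_w of G. Gillibert [6] proved that it is undecidable whether G is finite.

**Theorem 5.** From a Mealy automaton one can compute a finite ground library 𝓗 such that reachability is decidable for λ(𝓗) if and only if G is finite. Its handlers resume at most once. Hence it is undecidable whether such a library has decidable reachability.

*Proof.* Use the letters of Δ and of a disjoint copy Δ′ as operations from unit to unit, and use Q as a base type. The library has the following handlers, for q ∈ Q and a ∈ Δ.

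```
rev     : unit!Δ  ⇒ unit!Δ′    return x = return ()
                               a  x k   = k (); a′ ()

h_q     : unit!Δ′ ⇒ Q!Δ        return x = return q
                               a′ x k   = let y = k () in
                                          case y of {p ⇒ p(a) (); return p|_a}

first_a : unit!Δ′ ⇒ bool!∅     the clause for a′ returns true;
                               all other clauses return false
```

Trees are words followed by a leaf. On a word w that ends in a return, rev produces the primed reversal of w. Applying h_q to the result produces q(w) and returns q|_w. Both handlers map any tree ending in raise e to that leaf.

For each g ∈ G and a ∈ Δ, the test "g(w) ends in a" is thus a context of the tree data type. These tests determine g, because g preserves lengths and prefixes. If G is infinite, there are infinitely many different tests, so the index is infinite.

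Suppose G is finite. For w ∈ Δ*, let φ(w) be the function on G × G given by

  (g, g′) ↦ ( g|_w, g′|_{g(w)}, the last letter of g(w) if there is one ).

There are finitely many such functions, and φ(w) and φ(x) determine φ(wx). The function φ(w) also determines q|_w and the last letter of w. It determines φ(q(w)) as well: the value of the latter at (g, g′) can be read from the values of φ(w) at (q, g) and (g∘q, g′).

Define an equivalence on trees as follows.

- In a sort with operations from Δ only, relate trees with the same leaf and the same value of φ.
- In a sort with operations from Δ′ only, do the same after reversing and unpriming the word.
- In any other sort, relate all trees. No operation leads from these sorts to the previous ones.

The properties of φ make this a congruence with finitely many classes. It is equality on bool!∅, so every tree data type has finite index. Theorem 4 gives both directions. ∎

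For example, the automaton of Grigorchuk's infinite torsion group [7] yields a library with undecidable reachability. Yet every g ∈ G has finite order, so none of them can serve as the successor of a counter.

## 4 Related Work

Undecidability for effect handlers is due to Dal Lago and Ghyselen [4], who also gave a decidable class of handlers. Kobayashi [11] gave simple undecidability proofs for several extensions of finitary PCF. Each of these arguments encodes arithmetic in a particular language. Theorem 3 supplies an encoding from infinite index alone.

The positive results of [5, 19, 20] use CPS transformations into finitary PCF. The closest work to ours is that of Catozi, Dal Lago and Sekiyama [2]. They prove decidability for a behavioral type system from the finiteness of its intersection-type refinements, and show that this finiteness fails for the calculus of [4]. The suggestion that finite models explain decidability is theirs. We prove that, in the sense of Definition 2, finite models are also necessary. Our theorem complements these positive results, which establish decidability for particular systems. Our proofs do not depend on them.

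The idea of using Myhill–Nerode classes as counter values comes from Zetzsche, Kuske and Lohrey [22]. They show that any non-regular language generates the arithmetical hierarchy under Boolean operations and rational transductions. Those operations can define the exact equivalence, whereas a program can only approximate it. Simulating arithmetic in an arbitrary infinite interpretation goes back to Lipton [13] and to Clarke, German and Halpern [3], in a setting where programs can test equality.

Searching for finite countermodels or regular invariants is an established technique [8, 12, 14], and its known guarantee is completeness when such an invariant exists. The new point about 𝒰 is that, for admissible systems, decidability by any method forces these invariants to exist. The termination argument in Appendix B adapts the reducibility method used for handlers in [9].

## 5 Conclusion

For admissible type systems, reachability is decidable exactly when finite countermodels exist, and is otherwise as hard as the halting problem. The reason is that finitary PCF can turn any infinite supply of observably different values into counters. Designing an admissible system with decidable reachability therefore amounts to ensuring finite index. By Theorem 5, every decidable sufficient condition for this will miss some libraries.

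The characterization concerns systems that can observe exceptions. It does not cover systems in which a run needs infinitely many types, or in which recursion-free programs may diverge, such as the simple type system of [5] with higher-order operations. Whether it extends to those systems remains open. We make no claim about the efficiency of 𝒰.

## A Proof of Lemma 1

Write a ◁ₙ a′ if a′ is obtained from a by replacing each subterm rec f.λx.c with some U(Y_iʲ, G), where j ≥ n, G = λf.return λx.c′ and c ◁ₙ c′. The relation is closed under substitution of related values, and P ◁ₙ Pₙ. Direct calculation gives

  U(Y_iʲ⁺¹, G) v →⁺ c′[U(Y_iʲ, G)/f, v/x],
  U(Y_i⁰, G) v →⁺ raise e₀.

Let a be a reduct of P with a ◁ₙ a′. No frame in a′ catches e₀. So if a → a₁, one of the following holds.

- a′ →⁺ a₁′ for some a₁′ with a₁ ◁_{max(n−1, 0)} a₁′.
- n = 0 and a′ →⁺ raise e₀.

If a is irreducible, so is a′, and one is return true exactly when the other is.

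Thus a run of P that returns true in n steps is matched by Pₙ. If P does not return true, then each Pₙ diverges, raises e₀, or stops at a term other than return true. ∎

## B Proof of Proposition 1

In both systems, (A1) holds by definition.

### B.1 The Systems λ(𝓗)

**(A2).** Define sets R(s) of closed recursion-free terms. The definition is by induction first on the greatest rank of an operation in s, and then on the size of s. Put R(b) = b. Let R(τ → ρ) consist of the values v with v w ∈ R(ρ) for all w ∈ R(τ). Let R(τ!Δ) be the least set containing every computation that reduces to one of

- raise e;
- return v, with v ∈ R(τ);
- op(v; w), with op ∈ Δ, v ∈ R(A_op), and w v′ ∈ R(τ!Δ) for all v′ ∈ R(B_op).

We claim that a recursion-free term of type s lies in R(s) whenever its free variables are replaced by members of the corresponding sets R. The proof is by induction on typing, and only a term F[c] : ρ′ needs an argument. For it, use an inner induction on the membership of c.

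The raise and return cases follow from the reduction rules and the outer hypothesis. If c reduces to op(v; w), the inner hypothesis puts λy.F[w y] in R(B_op → ρ′). For a let frame, the third clause above then applies. For a handler frame, the outer hypothesis for the operation clause applies. For a try frame this case cannot occur, since Δ = ∅. The claim at type bool!∅ is (A2).

**(A3).** A typing of P gives typings of P°, Z_i and S_i. If the i-th rec has type τ, give Y_i, Z_i and S_i the type (τ → τ/□) → τ/□. Handlers are recursion-free, so they are unchanged. Fix these derivations.

Let 𝒮 contain all types in the derivations and their subexpressions. Add B_op → ρ for each operation of R_P and each such ρ. Make the following declarations.

- Declare lam_ℓ, case_ℓ and fr_ℓ with the types that site ℓ has in the derivation.
- Declare the constants, ret, op, app and raise_e with all instances of their typing rules in 𝒮.
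- For each fr_ℓ : ρ × τ̄ → ρ′ and each operation, declare cont_ℓ : (B_op → ρ) × τ̄ → (B_op → ρ′).

Condition (S1) holds by construction. Induction on the derivation gives:

(∗) If a subterm a has type s in the derivation, then ⌈a⌉ has sort s whenever its variables are replaced by terms of the corresponding sorts.

This gives (S3). It also gives (S2) for the rules on lam_ℓ and case_ℓ, and for the rules on ret. The rules on raise_e and on applying cont_ℓ follow directly from the declarations.

It remains to consider fr_ℓ(op(x, w), z̄), where fr_ℓ : τ!Δ × τ̄ → ρ′. Here op ∈ Δ, x has sort A_op, and w has sort B_op → τ!Δ. So cont_ℓ(w, z̄) has sort B_op → ρ′. For a let frame, ρ′ also allows op, so the right side has sort ρ′. For a handler frame, apply (∗) to the clause.

### B.2 The ATM System

The computation types of [5] are τ/□ and τ/ρ₁⇒ρ₂. Subtyping is equality on base types and has the usual rule for function types. For τ ≤ τ′, it also has

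- τ/□ ≤ τ′/□;
- τ/□ ≤ τ′/ρ₁⇒ρ₂ if ρ₁ ≤ ρ₂;
- τ/ρ₁⇒ρ₂ ≤ τ′/ρ₁′⇒ρ₂′ if ρ₁′ ≤ ρ₁ and ρ₂ ≤ ρ₂′.

It is reflexive, and it is transitive by induction on the middle type. Each operation has a type A → B/α⇒β, where A and B are base types. In our syntax, the system has the core rules, subsumption, and the following.

- If v : A and w : B → τ/ρ⇒α, then op(v; w) : τ/ρ⇒β.
- If c₁ : τ₁/ρ₁⇒ρ and x:τ₁ ⊢ c₂ : τ₂/ρ₂⇒ρ₁, then let x = c₁ in c₂ : τ₂/ρ₂⇒ρ.
- with h handle c : ρ if c : τ/ρ₁⇒ρ, the return clause has type ρ₁ under x:τ, and every operation has a clause of type β under x:A, k:B → α.

Call ρ the *final answer type* in the last two rules. No premise about the frame depends on it.

**(A2).** Define R by induction on the size of types, as before on value types. The set R(τ/□) uses only the raise and return clauses. For fixed τ and ρ₁, define the sets R(τ/ρ₁⇒ρ) simultaneously for all ρ. They form the least family containing every computation that reduces to one of

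- raise e;
- return v, with v ∈ R(τ) and ρ₁ ≤ ρ;
- op(v; w), with β ≤ ρ, v ∈ A, and w u ∈ R(τ/ρ₁⇒α) for all u ∈ B.

Then s ≤ s′ implies R(s) ⊆ R(s′). This follows by induction on subtyping, with an inner induction on membership that uses transitivity.

The argument of B.1 now applies, with the inner induction for a frame carried out for all final answer types at once. The return case uses ρ₁ ≤ ρ. The operation case uses the inner hypothesis at final answer type α, followed by β ≤ ρ.

**(A3).** Fix derivations as in B.1. Let 𝒮₀ contain all subexpressions of the types in them and in the signature. Let 𝒮 consist of 𝒮₀, all computation types with components in 𝒮₀, and the types B → ρ for these computation types ρ.

Make declarations as in B.1, with two additions. Declare frames typed by the last two rules, and their cont symbols, for every final answer type in 𝒮₀. Also allow every result type to be replaced by a supertype in 𝒮. The sorts of each term are then upward closed in 𝒮. Conditions (S1), (∗) and (S3) follow as before.

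For (S2), the application and case rules follow from (∗), the declarations and upward closure. The raise rules are immediate. A frame with pure input cannot receive op(x, w), and its return case is as before.

Now consider a frame with input type τ/ρ₁⇒ρ.

- If ret(x) has this sort, then x has sort τ and ρ₁ ≤ ρ. By (∗), the right side has the frame's output type for final answer type ρ₁. This is a subtype of its output type for ρ.
- If op(x, w) has this sort, then β ≤ ρ, x has sort A, and w has sort B → τ/ρ₁⇒α. Use the declaration of cont_ℓ for final answer type α. For a let frame, the right side then has sort τ₂/ρ₂⇒β, a subtype of τ₂/ρ₂⇒ρ. For a handler frame, it has sort β by (∗), and β ≤ ρ.

In each case, upward closure gives the required sort. ∎
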